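\documentclass[11pt,a4paper]{scrartcl}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{teor}{Theorem}[section]
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{cor}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[teor]{Definition}
\newtheorem{oss}[teor]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pui}{\mathbb{S}}
\newcommand{\Ofin}{\mathcal{O}}
\newcommand{\IOpen}{\mathrm{IOpen}}

\title{A computable nonstandard model of open induction which is a principal ideal domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a computable nonstandard model of open induction which is a principal ideal domain. Hence Tennenbaum's theorem fails for open induction together with the B\'ezout axiom; this was known to happen for the weaker axioms of normality (Berarducci and Otero) and of existence of greatest common divisors (Mohsenipour). The model is obtained by extending simultaneously, along a tower of rational function fields, the degree valuation and all the $p$-adic valuations. We also show that its prime factorizations can be computed, and that it satisfies Schinzel's Hypothesis H in every interval of infinite length. As a consequence, the ordinary multiplication of $\N$ is the multiplication of a computable nonstandard model of open induction.\\

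\noindent MSC Primary 03H15, 03C57; Secondary 03F30, 12J20, 13F10.
\end{abstract}

\section{Introduction}

In what follows, $\IOpen$ stands for \emph{open induction}, the fragment of Peano arithmetic in which induction is allowed only for quantifier-free formulas. We identify a model of $\IOpen$ with the discretely ordered ring of which it is the nonnegative part. A model is \emph{nonstandard} if this ring is not $\Z$, and \emph{computable} (or \emph{recursive}) if its elements can be numbered so that sum, product and order are computable. Tennenbaum \cite{Ten} proved that Peano arithmetic has no computable nonstandard model. His theorem was extended to bounded induction by McAloon \cite{McA} and to bounded existential induction by Wilmers \cite{Wilmers}, while Shepherdson \cite{She} showed that it is false for $\IOpen$. A basic problem on weak arithmetics is to find where the change takes place, that is, how much number theory can hold in a computable nonstandard model.

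Shepherdson's model is very far from $\Z$: it has no infinite primes, and $\sqrt2$ belongs to its quotient field. The usual way of ruling out this behaviour is to add to $\IOpen$ one of three increasingly strong algebraic axioms, asking that the ring be normal, that it be a GCD domain, or that it be a \emph{B\'ezout domain} (any two elements generate a principal ideal). There are two lines of work on these theories. The first one, started by Wilkie \cite{Wilkie}, builds models as unions of chains of rings. In this way Macintyre and Marker \cite{MM} obtained models with many prescribed properties of the primes, and Smith \cite{Smith} obtained B\'ezout models, including principal ideal domains. These constructions are not effective as they stand: one has to know, again and again, whether a given element of a real closed field is at finite distance from the $\Q$-algebra built so far. The second line works inside fields of Puiseux series and gives computable models. Moniri \cite{Moniri} found such models with cofinally many twin primes, Berarducci and Otero \cite{BO} found a normal one with cofinally many primes, and Mohsenipour \cite{Moh} improved the latter to a GCD domain. As far as we know, the case of the B\'ezout axiom has remained open. Je\v r\'abek and Ko\l odziejczyk \cite{JK} showed that a related phenomenon, the recursive saturation of the real closure, fails for B\'ezout models, but this does not produce a computable one.

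In this paper we settle the B\'ezout case. Our main result (Theorem \ref{teor:main}) gives a computable nonstandard model $M$ of $\IOpen$ which is a principal ideal domain, with an algorithm for prime factorization. Moreover, $M$ satisfies Schinzel's Hypothesis H, for polynomials with arbitrary coefficients in $M$, in every interval of infinite length. In particular, the statement of Goldbach's conjecture holds for all nonstandard even elements of $M$. It also follows that one can change the addition of $\N$ in a computable way, keeping the ordinary multiplication, and obtain a nonstandard model of $\IOpen$ (Corollary \ref{cor:mult}).

Several ingredients come from the papers above. The adjunction of generic integer parts and the use of $p$-adic data are due to Wilkie. The adjunction of generic B\'ezout coefficients and of generic primes, and the idea of keeping only finitely many standard prime factors for each element, are found in \cite{MM,Smith}. Puiseux series with transcendental coefficients are used in \cite{BO}. The new point is an effective finiteness property of subrings of the Puiseux field (Definition \ref{def:adm}), which answers the question about finite distance and which survives the adjunction of B\'ezout coefficients (Proposition \ref{prop:step}).

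\medskip

Section \ref{sect:background} fixes the field in which we work and lists the algorithms that we need. In Section \ref{sect:admissible} we introduce admissible algebras and prove that they are stable under one kind of extension, which covers all the steps of the construction. In Section \ref{sect:padic} we extend all the $p$-adic valuations to a field of rational functions by means of pseudo-convergent sequences (Proposition \ref{prop:adelic}), and use them to pass from $\Q$-algebras to discretely ordered rings (Proposition \ref{prop:descent}). The model is built in Section \ref{sect:model}, and Section \ref{sect:consequences} collects some consequences.

\section{Background and notation}\label{sect:background}

The letter $p$ always denotes a prime number of $\Z$. A finite-dimensional $\Q$-vector space is \emph{given}, or \emph{computed}, by means of a finite spanning set. Two nonzero elements of a unique factorization domain (UFD) are \emph{coprime} if no prime element divides both.

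\subsection{Integer parts}

An ordered ring is \emph{discretely ordered} if it has no element strictly between $0$ and $1$. An \emph{integer part} of an ordered field $F$ is a discretely ordered subring $M$ such that for every $f\in F$ there is $m\in M$ with $m\leq f<m+1$. We use the following criterion.

\begin{teor}[Shepherdson \cite{She}]\label{teor:she}
Every integer part of a real closed field is a model of $\IOpen$.
\end{teor}

\subsection{The field of coefficients}

Let $\theta_j=\exp(\sqrt{p_j})$ for $j\geq1$, where $p_j$ is the $j$-th prime. By the Lindemann--Weierstrass theorem these positive real numbers are algebraically independent. The sign of a nonzero polynomial in the $\theta_j$ can be found numerically, so $\Q(\theta_1,\theta_2,\dots)$ is a computable ordered field. Its real closure $k\subset\R$ is then a computable ordered field too \cite{Mad}. For $j\geq0$, let $k_j$ be the algebraic closure of $\Q(\theta_1,\dots,\theta_j)$ in $k$. For $j\geq 1$, let $\partial_j$ be the derivation of $k$ such that $\partial_j\theta_j=1$ and $\partial_j\theta_l=0$ for $l\neq j$. It vanishes on $k_{j-1}$.

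\begin{lemma}\label{lemma:coeff}
Given $j\geq1$ and $c_1,\dots,c_s\in k$, there are algorithms for:
\begin{enumerate}[(a)]
\item\label{coeff:der} deciding whether $c_1\in k_{j-1}$, and computing $\partial_jc_1$;
\item\label{coeff:lin} computing the space of $\Q$-linear relations among $c_1,\dots,c_s$;
\item\label{coeff:deg} computing $D\in\N$ such that every element of $(\Q c_1+\dots+\Q c_s)\cap k_{j-1}[\theta_j]$ has degree at most $D$ in $\theta_j$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $c\in k$, we can find by search a nonzero $G\in\Q[T_1,\dots,T_m,Y]$, for some $m$, with $G(\theta_1,\dots,\theta_m,c)=0$. After factoring we may suppose that $G$ is irreducible, and then it is unique up to a scalar.

\ref{coeff:der} We have $c\in k_{j-1}$ exactly when no $T_l$ with $l\geq j$ occurs in $G$. Moreover, $\partial_jc$ is the value of $-(\partial G/\partial T_j)/(\partial G/\partial Y)$ at $(\theta_1,\dots,\theta_m,c)$.

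\ref{coeff:lin} By search, we find $c\in k$ such that each $c_i$ is a polynomial in $c$ over $\Q(\theta_1,\theta_2,\dots)$. Since we know the minimal polynomial of $c$, we can write the $c_i$ in a basis over this field. It remains to clear denominators and compare coefficients.

\ref{coeff:deg} The opposite of the degree in $\theta_j$ is a valuation of $\Q(\theta_1,\theta_2,\dots)$; let $-d$ be an extension of it to $k$. It is trivial on $k_{j-1}$, so $d$ is the degree on $k_{j-1}[\theta_j]$. If $d(c)>\deg_{T_j}G$, the term of highest degree in $Y$ would strictly dominate the others in the relation $G(\theta_1,\dots,\theta_m,c)=0$. Hence $d(c)\leq\deg_{T_j}G$. By the ultrametric inequality, we can take as $D$ the largest of the bounds obtained for $c_1,\dots,c_s$.
\end{proof}

\subsection{Puiseux series}

Let $\Pui=\bigcup_{n\geq1}k((t^{-1/n}))$, ordered by the sign of the leading coefficient. This is a real closed field, in which $t>k$. For $0\neq f\in\Pui$ we denote by $\deg f\in\Q$ the largest exponent occurring in $f$, and we set $\deg0=-\infty$. Since $k\subset\R$, the valuation ring
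\[
\Ofin=\{f\in\Pui\mid\deg f\leq0\}
\]
is the set of the \emph{finite} elements, that is, of those bounded in absolute value by an integer. Let $P$ be the $k$-span of the monomials $t^q$ with $q\in\Q$, $q>0$. Then $\Pui=P\oplus\Ofin$, and we write $[f]\in P$ for the first component of $f$. The map $f\mapsto[f]$ is $k$-linear. We let $\partial_j$ act on $P$ coefficientwise.

All our computations take place in the subfields
\[
L=\bigcup_{n\geq1}k(t^{1/n}),\qquad L_j=\bigcup_{n\geq1}k_j(t^{1/n}).
\]
The ordered field $L$ is computable, and $\deg f$ and $[f]$ are computable for $f\in L$ by long division. The series in $L_j$ have coefficients in $k_j$; in particular, $\theta_j$ is transcendental over $L_{j-1}$.

\subsection{Finitely presented algebras}\label{groebner}

Let $A$ be a $\Q$-algebra given by finitely many generators and relations. Using Gr\"obner bases, one can compute a $\Q$-linear normal form modulo a given ideal $I$ of $A$, and thus the intersection of $I$ with a given finite-dimensional subspace. One can also compute ideal quotients and decide whether $I$ is prime; see \cite[Chapters 5, 6 and 8]{BW} and \cite{GTZ}. If $A$ is a UFD, it is therefore decidable whether two nonzero elements $a,b$ are coprime (this means that $(aA:b)=aA$), and whether an element of $A$ or of $A[X]$ is irreducible.

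\subsection{Pseudo-monotone sequences}\label{pmonotone}

Let $(F,v)$ be a valued field. A sequence $\{s_i\}_{i\in\N}\subset F$ is \emph{pseudo-convergent} if $v(s_{i+1}-s_i)$ is strictly increasing, and \emph{pseudo-stationary} if $v(s_i-s_l)$ takes the same finite value for all $i\neq l$. In both cases, the rational functions $h$ such that $v(h(s_i))\geq0$ for all large $i$ form a valuation ring of $F(X)$ \cite[Theorem 3.4]{PS}. A pseudo-convergent sequence is of \emph{transcendental type} if $v(h(s_i))$ is eventually constant for every polynomial $h$, and then the extension is immediate \cite{Kap}. A pseudo-stationary sequence gives instead a monomial valuation, with transcendental residue field extension \cite[Proposition 3.7]{PS}. We extend the valuation $-\deg$ in the second way and the $p$-adic valuations in the first way. The properties that we need will be checked directly.

\section{Admissible algebras}\label{sect:admissible}

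\begin{Def}\label{def:adm}
Let $j\geq0$. A $\Q$-subalgebra $A\subset L_j$, given by finitely many generators in $L_j$ together with a finite presentation on them, is \emph{$j$-admissible} if:
\begin{enumerate}[(A1)]
\item\label{A1} $A$ is a UFD;
\item\label{A2} $A\cap\Ofin=\Q$;
\item\label{A3} there is an algorithm which, given a finite-dimensional $\Q$-subspace $U\subset L$, computes a finite-dimensional $\Q$-subspace $W\subset A$ containing $A\cap(U+\Ofin)$.
\end{enumerate}
We consider the algorithm in \ref{A3} as part of the data.
\end{Def}

For example, $\Q[t]$ is $0$-admissible: in \ref{A3} it is enough to bound the degree. By \ref{A2}, every nonzero element of an admissible algebra has nonnegative degree, and the units are the nonzero rational numbers.

\begin{lemma}\label{lemma:decide}
If $A$ is $j$-admissible, we can decide whether a given $\alpha\in L$ belongs to $A+\Ofin$.
\end{lemma}
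\begin{proof}
Apply \ref{A3} to $U=\Q\alpha$. Then $\alpha\in A+\Ofin$ if and only if $[\alpha]\in[W]$. Comparing the coefficients of the powers of $t$, this is decided by Lemma \ref{lemma:coeff}\ref{coeff:lin}.
\end{proof}

The next lemma describes the effect of adjoining generic B\'ezout coefficients; this construction is studied in \cite{Smith}.

\begin{lemma}\label{lemma:bezout}
Let $A$ be a Noetherian UFD with quotient field $K$, and let $a,b\in A$ be nonzero and coprime. Let $x$ be transcendental over $K$, let $y=(1-ax)/b$, and let $A'=A[x,y]\subset K[x]$. For $n\geq0$, let $A'_n$ be the set of the elements of $A'$ of degree at most $n$ in $x$.
\begin{enumerate}[(a)]
\item\label{bezout:pres} $A'\cong A[X,Y]/(aX+bY-1)$.
\item\label{bezout:lead} The coefficients of $x^n$ in the elements of $A'_n$ are exactly the fractions $e/b^n$ with $e\in(a,b)^nA$. In particular, $A'_0=A$.
\item\label{bezout:ufd} Every prime element of $A$ is prime in $A'$, and $A'$ is a UFD.
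\end{enumerate}
\end{lemma}
\begin{proof}
Let $G\in A[X,Y]$ have total degree $m\geq1$, and let $G_m$ be its homogeneous part of degree $m$. The coefficient of $x^m$ in $G(x,y)$ is $G_m(b,-a)/b^m$. If it is zero, then $aX+bY$ divides $G_m$ in $K[X,Y]$. By Gauss's lemma, $G_m=(aX+bY)H$ with $H\in A[X,Y]$, and $G-(aX+bY-1)H$ has total degree less than $m$. Repeating, we see that $G$ is congruent modulo $aX+bY-1$ either to a constant or to a polynomial whose total degree is the degree of $G(x,y)$ in $x$. This gives \ref{bezout:pres}. It also gives \ref{bezout:lead}, since $G_n(b,-a)$ runs through $(a,b)^nA$ when $G_n$ runs through the forms of degree $n$.

\ref{bezout:ufd} Let $\pi$ be a prime of $A$, and put $B=A/\pi A$ and $B'=A'/\pi A'$. The images $\bar a,\bar b\in B$ are not both zero, and they generate the unit ideal of $B'$. By \ref{bezout:pres},
\[
B'[1/\bar a]=B[1/\bar a][Y],\qquad B'[1/\bar b]=B[1/\bar b][X].
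\]
If $\bar a$ or $\bar b$ is zero, then $B'$ is one of these rings and is a domain. Otherwise, $\operatorname{Spec}B'$ is covered by two integral open subschemes, which meet because $B'[1/\bar a\bar b]=B[1/\bar a\bar b][X]\neq0$. Again $B'$ is a domain. Thus $\pi$ is prime in $A'$.

In particular, $b$ is a unit or a product of primes of the Noetherian domain $A'$. Since $A'[1/b]=A[1/b][x]$ is a UFD, so is $A'$, by Nagata's criterion \cite[Theorem 20.2]{Mat}.
\end{proof}

We now place $A'$ inside $L$. Note that for $a=b=1$ we simply have $A'=A[x]$.

\begin{prop}\label{prop:step}
Let $A$ be $(j-1)$-admissible. Let $a,b\in A$ be nonzero and coprime, let $\alpha\in L_{j-1}$ and let $N\in\Q$. Suppose that one of the following holds:
\begin{enumerate}[(i)]
\item\label{step:big} $N>\deg b$;
\item\label{step:small} $N=0$, $a=b=1$ and $\alpha\notin A+\Ofin$.
\end{enumerate}
Put
\[
x=\alpha+\theta_jt^N,\qquad y=\frac{1-ax}{b}.
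\]
Then $A'=A[x,y]$ is $j$-admissible, and its presentation and algorithm are obtained effectively from those of $A$ and from $a,b,\alpha,N$.
\end{prop}
\begin{proof}
Write $\theta=\theta_j$ and $\partial=\partial_j$. Clearly $A'\subset L_j$, and $x$ is transcendental over $L_{j-1}$. Lemma \ref{lemma:bezout} gives the presentation of $A'$ and \ref{A1}.

Let $r\in A'_n$, and let $e/b^n$ be its coefficient of $x^n$, so that $e\in A$. Substituting $x=\alpha+\theta t^N$ we obtain
\begin{equation}\label{eq:expand}
r=\sum_{i=0}^nr_i\theta^i,\qquad [r]=\sum_{i=0}^n[r_i]\theta^i,\qquad r_i\in L_{j-1},\qquad r_n=e\left(\frac{t^N}{b}\right)^n.
\end{equation}
Therefore the coefficients of $[r]$ lie in $k_{j-1}[\theta]$, and
\begin{equation}\label{eq:top}
\partial^n[r]=n!\,[r_n].
\end{equation}

We claim that, if $r$ has degree exactly $n\geq1$ in $x$, then some coefficient of $[r]$ is a nonzero polynomial in $\theta$ of degree at least $n-1$. By \eqref{eq:expand}, it is enough to show that $r_n$ or $r_{n-1}$ is not in $\Ofin$. Here $e\neq0$, so $\deg e\geq0$. In case \ref{step:big}, we have $\deg r_n\geq n(N-\deg b)>0$. In case \ref{step:small}, we have $r_n=e$ and $r_{n-1}=ne\alpha+c$, where $c\in A$ is the coefficient of $x^{n-1}$ in $r$. If $e\in\Ofin$, then $e$ is a nonzero rational number, and $r_{n-1}\notin\Ofin$ because $\alpha\notin A+\Ofin$. The claim is proved.

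In particular, an element of positive degree in $x$ is not in $\Ofin$. Thus $A'\cap\Ofin=A\cap\Ofin=\Q$, which is \ref{A2}.

We turn to \ref{A3}. Let $U$ be spanned by $u_1,\dots,u_s$, and apply Lemma \ref{lemma:coeff}\ref{coeff:deg} to the finite set of all the coefficients of $[u_1],\dots,[u_s]$, obtaining a bound $D$. If $r\in A'\cap(U+\Ofin)$, then $[r]\in[U]$, and so $r\in A'_{D+1}$ by the claim. It is therefore sufficient to compute, for every $n$ and every $U$, a finite-dimensional subspace $W(n,U)\subset A'$ containing $A'_n\cap(U+\Ofin)$. We do so by recursion on $n$.

For $n=0$ we use the algorithm of $A$. Let $n\geq1$, let $r\in A'_n\cap(U+\Ofin)$, and let $e/b^n$ be its coefficient of $x^n$ (possibly zero). By \eqref{eq:top}, $r_n\in\partial^n[U]+\Ofin$. In both cases \ref{step:big} and \ref{step:small} we have $bt^{-N}\in\Ofin$, and hence
\[
e=(bt^{-N})^nr_n\in U_0+\Ofin,\qquad\text{where }U_0=(bt^{-N})^n\,\partial^n[U].
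\]
The space $U_0\subset L$ is finite-dimensional, can be computed, and does not depend on $r$. The algorithm of $A$, applied to $U_0$, gives a finite-dimensional space $W_0\subset A$ which contains $e$. By \S\ref{groebner} we can compute a basis $e_1,\dots,e_m$ of $W_0\cap(a,b)^nA$, and by Lemma \ref{lemma:bezout}\ref{bezout:lead} the element $e$ lies in its span. For each $l$, search for a form $G$ of degree $n$ over $A$ with $G(b,-a)=e_l$; then $w_l=G(x,y)\in A'_n$ has $e_l/b^n$ as coefficient of $x^n$.

Let $Z$ be the $\Q$-span of $w_1,\dots,w_m$. There is $w\in Z$ such that $r-w\in A'_{n-1}$, and $r-w\in U+Z+\Ofin$. Thus we can take
\[
W(n,U)=Z+W(n-1,U+Z).\qedhere
\]
\end{proof}

\begin{oss}
For $r$ as in \eqref{eq:expand} we have $\deg r=\max_i\deg r_i$. So the restriction of $-\deg$ to $L_{j-1}(x)$ is the monomial valuation attached to the pseudo-stationary sequence $\{\alpha+it^N\}_{i\in\N}$. It is important that every new generator is made generic through its coefficient $\theta_j$, and not by being placed in a new archimedean class of the value group. In this way the value group is always contained in $\Q$, and $[r]$ is a finite sum from which the degree of $r$ in $x$ can be bounded.
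\end{oss}

\section{Extensions of the $p$-adic valuations}\label{sect:padic}

\begin{Def}
An \emph{adelic structure} on a field $F$ is a family of embeddings $F\to\Q_p$, one for each $p$, such that the induced valuations $v_p$ satisfy the following condition: for every nonzero $r\in F$, we have $v_p(r)=0$ for all but finitely many $p$. If $F$ is a computable field, the structure is \emph{computable} if there are algorithms which
\begin{itemize}
\item[-] given $r$, $p$ and $m$, return $c\in\Q$ with $v_p(r-c)\geq m$;
\item[-] given $r\neq0$, return a finite set containing all $p$ with $v_p(r)\neq0$.
\end{itemize}
A polynomial $g\in F[X]$ is \emph{unobstructed} if, for every $p$, its coefficients are $v_p$-integral and there is $c\in\Z$ with $v_p(g(c))=0$.
\end{Def}

In a computable adelic structure $v_p(r)$ is computable, since for $r\neq 0$ it can be read from a good enough approximation. It is also decidable whether a nonzero $g$ is unobstructed. Indeed, the second condition has to be checked only for $p\leq\deg g$ and for the primes at which the leading coefficient is not a unit, and only for $0\leq c<p$.

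\begin{prop}\label{prop:adelic}
Let $F$ be a computable field with a computable adelic structure, and let $g\in F[X]$ be unobstructed. Then the structure extends to a computable adelic structure on $F(X)$ such that $v_p(X)\geq0$ and $v_p(g)=0$ for all $p$. The new algorithms are obtained effectively from the old ones and from $g$.
\end{prop}
\begin{proof}
Let $g_1,g_2,\dots$ be a computable list of the monic polynomials of $F[X]$. Fix $p$ and regard $F$ as a subfield of $\Q_p$. For a nonzero polynomial $h$, let $\mu(h)$ be the least valuation of its coefficients, so that
\begin{equation}\label{eq:lip}
v_p(h(s)-h(s'))\geq v_p(s-s')+\mu(h)\qquad\text{for all }s,s'\in\Z_p.
\end{equation}
Let $m(p)$ be the largest $m\in\{0,\dots,p\}$ for which $g_1,\dots,g_m$ have $v_p$-integral coefficients and $gg_1\cdots g_m$ takes a unit value at some integer in $[0,p)$. It exists because $g$ is unobstructed. Let $s_0$ be the least such integer for $m=m(p)$, and let $n_0=1$. For $i\geq1$, choose by search integers $s_i$ and $n_i>n_{i-1}$ such that
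\[
v_p(s_i-s_{i-1})=n_{i-1},\qquad g_i(s_i)\neq0,\qquad n_i+\mu(g_i)>v_p(g_i(s_i)).
\]
This is possible since $g_i$ has only finitely many roots. The sequence $\{s_i\}$ is pseudo-convergent, and it converges to some $\zeta_p\in\Z_p$ with $v_p(\zeta_p-s_i)=n_i$. By \eqref{eq:lip}, $v_p(g_i(\zeta_p))=v_p(g_i(s_i))<\infty$ for each $i$. So the sequence is of transcendental type, $\zeta_p$ is transcendental over $F$, and $X\mapsto\zeta_p$ defines an embedding $F(X)\to\Q_p$. By \eqref{eq:lip} we can approximate $h(\zeta_p)$ to any precision for every polynomial $h$, and hence for every rational function $h$. As $\zeta_p\equiv s_0\pmod p$, we have $v_p(g)=0$, and $v_p(g_i)=0$ for $i\leq m(p)$.

Now fix $i$. Suppose that $p\geq i$, that $p>\deg(gg_1\cdots g_i)$, and that $g_1,\dots,g_i$ have $v_p$-integral coefficients. These conditions exclude only the primes in a finite set that we can compute. The reduction of $gg_1\cdots g_i$ is a nonzero polynomial over $\mathbb{F}_p$ of degree less than $p$, so it does not vanish on all of $\mathbb{F}_p$. Hence $m(p)\geq i$ and $v_p(g_i)=0$. Every nonzero element of $F(X)$ has the form $cg_i/g_l$ with $c\in F$, and the proposition follows.
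\end{proof}

In a field with an adelic structure, we say that $r\neq0$ is \emph{normalized} if $v_p(r)=0$ for all $p$. Every nonzero element becomes normalized after multiplication by a positive rational number. The following way of cutting a ring out of a $\Q$-algebra goes back to \cite{Wilkie,MM,Smith}; for the algebra $\Q[t]$, see also \cite{GS}.

\begin{prop}\label{prop:descent}
Let $A\subset\Pui$ be a $\Q$-subalgebra such that $A\cap\Ofin=\Q$ and $A+\Ofin=\Pui$. Suppose that its quotient field has an adelic structure, and let
\[
M=\{r\in A\mid v_p(r)\geq0\text{ for all }p\}.
\]
\begin{enumerate}[(a)]
\item\label{descent:Z} $A=\Q M$, and $M/mM\cong\Z/m\Z$ for every integer $m\geq1$.
\item\label{descent:ip} $M$ is an integer part of $\Pui$.
\item\label{descent:pid} If $A$ is a principal ideal domain, so is $M$. In this case the prime elements of $M$ are the numbers $\pm p$ and the normalized prime elements of $A$.
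\end{enumerate}
\end{prop}
\begin{proof}
\ref{descent:Z} The first claim is clear, and so is the equality $M\cap\Q=\Z$. If $r\in M$, by the Chinese remainder theorem there is $c\in\Z$ with $v_p(r-c)\geq v_p(m)$ for all $p$ dividing $m$. Then $(r-c)/m\in M$. So $\Z\to M/mM$ is onto, and its kernel is $m\Z$.

\ref{descent:ip} Since $M\cap\Ofin=M\cap\Q=\Z$, the ring $M$ is discretely ordered. By \ref{descent:Z} we have $A=M+\Q$, and thus $\Pui=M+\Ofin$. So every $f\in\Pui$ is at finite distance from an element of $M$. Adding a suitable integer to this element, we get $m\in M$ with $m\leq f<m+1$.

\ref{descent:pid} If $d\in A$ is normalized, then $dA\cap M=dM$. Let $I$ be a nonzero ideal of $M$, and write $IA=dA$ with $d$ normalized. Then $J=d^{-1}I$ is an ideal of $M$, and $JA=A$. Clearing denominators, we see that $J$ contains a positive integer $m$. By \ref{descent:Z}, $J=nM$ for a divisor $n$ of $m$, and so $I=ndM$.

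Each $p$ is prime in $M$ by \ref{descent:Z}. A normalized prime $\pi$ of $A$ is prime in $M$, because $M/\pi M$ embeds in $A/\pi A$. Finally, the units of $A$ are rational, so every nonzero $r\in M$ is a rational number $q$ times a product of normalized primes of $A$. Here $v_p(q)=v_p(r)\geq0$ for all $p$, so $q\in\Z$. Hence there are no other primes.
\end{proof}

\section{A computable B\'ezout model}\label{sect:model}

\begin{teor}\label{teor:main}
There is a computable nonstandard model $M$ of $\IOpen$ with the following properties.
\begin{enumerate}[(a)]
\item\label{main:pid} $M$ is a principal ideal domain; in particular, it is a B\'ezout domain.
\item\label{main:fact} The set of prime elements of $M$ is decidable, and there is an algorithm which factors every nonzero nonunit of $M$ into primes.
\item\label{main:H} Let $f_1,\dots,f_s$ be irreducible elements of $M[X]$ of positive degree, and suppose that no prime $p\in\Z$ divides all the values of $f_1\cdots f_s$ on $M$. Let $u<w$ be elements of $M$ such that $w-u$ is infinite. Then there is $z\in M$ such that $u<z<w$ and $f_1(z),\dots,f_s(z)$ are prime elements of $M$.
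\end{enumerate}
\end{teor}
\begin{proof}
We construct effectively a chain $A_0\subset A_1\subset\cdots$, where $A_j$ is $j$-admissible, together with compatible computable adelic structures on the quotient fields $K_j$. We start from $A_0=\Q[t]$. The adelic structure of $K_0=\Q(t)$ is obtained from the one of $\Q$ by Proposition \ref{prop:adelic}, with $g=1$.

At stage $j\geq1$ we choose data $(a,b,\alpha,N)$ as in Proposition \ref{prop:step} and an unobstructed polynomial $g\in K_{j-1}[X]$. We set
\[
x_j=\alpha+\theta_jt^N,\qquad y_j=\frac{1-ax_j}{b},\qquad A_j=A_{j-1}[x_j,y_j].
\]
Then $K_j=K_{j-1}(x_j)$ is a field of rational functions, and we extend the adelic structure to it by Proposition \ref{prop:adelic}, so that $v_p(x_j)\geq0$ and $v_p(g(x_j))=0$ for all $p$.

The choice of the data depends on a \emph{task}. Call \emph{term} a polynomial over $\Q$ in the symbols $t,x_1,y_1,x_2,y_2,\dots$. A term names an element of $A_{j-1}$ if all the indices occurring in it are smaller than $j$. A task is one of the following:
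\begin{itemize}
\item[-] an element $\beta\in P$;
\item[-] a pair $(c,d)$ of terms;
\item[-] a tuple $(f_1,\dots,f_s,u,w)$, where $u,w$ are terms and the $f_i$ are polynomials in $X$ whose coefficients are terms.
\end{itemize}
Fix a computable list in which every task appears infinitely often. At stage $j$ we look at the $j$-th task, and act as follows.
\begin{enumerate}[(1)]
\item\label{task1} Suppose that the task is $\beta$, that the coefficients of $\beta$ lie in $k_{j-1}$, and that $\beta\notin A_{j-1}+\Ofin$. We take $(a,b,\alpha,N)=(1,1,\beta,0)$ and $g=1$.
\item\label{task2} Suppose that the task is $(c,d)$, and that $c,d$ name nonzero coprime elements of $A_{j-1}$. We take $(a,b,\alpha,N)=(c,d,0,1+\deg d)$ and $g=1$.
\item\label{task3} Suppose that the task is $(f_1,\dots,f_s,u,w)$ and that all its terms name elements of $A_{j-1}$. Suppose also that the $f_i$ are irreducible in $A_{j-1}[X]$, that their product is unobstructed, and that $w-u$ is positive and infinite. We take $(a,b,\alpha,N)=(1,1,u,\frac12\deg(w-u))$ and $g=f_1\cdots f_s$.
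\item In all other cases, we take $(a,b,\alpha,N)=(1,1,0,1)$ and $g=1$.
\end{enumerate}
The data satisfy condition \ref{step:small} of Proposition \ref{prop:step} in case \ref{task1}, and condition \ref{step:big} in the other cases. We can decide which case occurs by Lemmas \ref{lemma:coeff} and \ref{lemma:decide}, by \S\ref{groebner}, and by the comments preceding Proposition \ref{prop:adelic}. Since Propositions \ref{prop:step} and \ref{prop:adelic} are uniform, the whole construction is effective.

\medskip

Let $A=\bigcup_jA_j$. Then $A\cap\Ofin=\Q$, the units of $A$ are the nonzero rational numbers, and the quotient field of $A$ has an adelic structure.

We show that $A+\Ofin=\Pui$. Let $\beta\in P$, and take a stage $j$ whose task is $\beta$ and which is so large that the coefficients of $\beta$ lie in $k_{j-1}$. Either $\beta\in A_{j-1}+\Ofin$, or $x_j=\beta+\theta_j\in A_j$. In both cases $\beta\in A+\Ofin$. As $\Pui=P+\Ofin$, the claim follows.

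Next we show that $A$ is a principal ideal domain. By Lemma \ref{lemma:bezout}\ref{bezout:ufd}, a prime of $A_j$ is prime in all the following rings, and hence in $A$. Thus $A$ is a UFD, and the factorization of an element of $A_j$ is the same in $A_j$ and in $A$. If $c,d$ are nonzero and coprime in $A$, they are coprime in every $A_j$ which contains them. So case \ref{task2} applies to them at some stage $j$, and $cx_j+dy_j=1$. It follows that the greatest common divisor of two elements of $A$ belongs to the ideal they generate. Therefore every nonzero ideal is generated by any of its nonzero elements with the least number of prime factors.

Let $M=\{r\in A\mid v_p(r)\geq0\text{ for all }p\}$. By Proposition \ref{prop:descent} and Theorem \ref{teor:she}, $M$ is a model of $\IOpen$ and a principal ideal domain. It is nonstandard, since it contains $t$. We can enumerate $A$ inside $L$, and we can decide whether a given element of $A$ lies in $M$. Enumerating $M$ without repetitions and using the operations and the order of $L$, we see that $M$ is computable. This proves the first assertion and \ref{main:pid}.

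\ref{main:fact} Given a nonzero $r\in M$, find $j$ such that $r\in A_j$. If $r\in\Z$, then $r$ is prime in $M$ exactly when it is prime in $\Z$. Otherwise, by Proposition \ref{prop:descent}\ref{descent:pid}, it is prime in $M$ exactly when it is normalized and prime in $A_j$. Both conditions are decidable. A factorization into primes can now be found by search.

\ref{main:H} Each $f_i$ is a prime of the UFD $M[X]$ which divides no nonzero integer, so it remains prime in the localization $A[X]$. Since $A$ and $A_j$ have the same units, $f_i$ is irreducible in $A_j[X]$ whenever its coefficients lie in $A_j$. The product $f_1\cdots f_s$ is unobstructed, because $M/pM\cong\Z/p\Z$ for all $p$. Hence case \ref{task3} applies to $(f_1,\dots,f_s,u,w)$ at some stage $j$. Let $z=x_j=u+\theta_jt^N$. As $\theta_j>0$ and $N<\deg(w-u)$, we have $u<z<w$, and $z\in M$ by the choice of the adelic structure. The ring $A_j=A_{j-1}[z]$ is a polynomial ring, so each $f_i(z)$ is prime in $A_j$, and thus in $A$. Finally, the $f_i(z)$ belong to $M$ and their product is normalized, so each of them is normalized. By Proposition \ref{prop:descent}\ref{descent:pid}, they are prime in $M$.
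\end{proof}

\section{Some consequences}\label{sect:consequences}

We first single out some cases of Theorem \ref{teor:main}\ref{main:H}.

\begin{cor}
Let $M$ be the model of Theorem \ref{teor:main}, and let $J$ be a bounded interval of infinite length of positive elements of $M$.
\begin{enumerate}[(a)]
\item Every positive nonstandard even element of $M$ is the sum of two positive primes.
\item There is $z\in J$ such that $z$ and $z+2$ are prime, and there is $z\in J$ such that $z^2+1$ is prime.
\item If $a,b\in M$ are nonzero and coprime, there is $z\in J$ such that $az+b$ is prime.
\end{enumerate}
\end{cor}
\begin{proof}
For the element $2n$, apply the theorem to $X$ and $2n-X$ on the interval $(0,2n)$. Their product is odd at $1$, and has at most two roots modulo an odd prime. For the other statements use the polynomials $X$ and $X+2$, then $X^2+1$ (which is irreducible since $M$ is ordered), and then $aX+b$.
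\end{proof}

In a nonstandard model of bounded induction, the multiplication alone is already non-computable \cite{McA}. For open induction with the B\'ezout axiom, it can even be the standard one.

\begin{cor}\label{cor:mult}
There are a computable operation $\oplus$ and a computable order $\prec$ on $\N$ such that $(\N,0,1,\oplus,\cdot,\prec)$, where $\cdot$ is the ordinary multiplication, is the nonnegative part of a nonstandard B\'ezout model of $\IOpen$.
\end{cor}
\begin{proof}
The only units of $M$ are $\pm1$. So the positive elements of $M$ form a free commutative monoid, whose basis is the set of the positive primes. This set is infinite and decidable, and we can put it in computable bijection with $\{2,3,5,\dots\}$. By Theorem \ref{teor:main}\ref{main:fact}, the bijection extends to a computable multiplicative isomorphism between the nonnegative part of $M$ and $\N$. We transport the sum and the order along it.
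\end{proof}

\begin{oss}
In Theorem \ref{teor:main}\ref{main:pid} one cannot ask for a Euclidean domain, for an elementary reason which has nothing to do with computability. Suppose that a discretely ordered ring $M\neq\Z$ has a Euclidean function, possibly with ordinal values, and let $b$ be an element of $M\setminus\Z$ on which this function is least. Every remainder modulo $b$ is an integer, so $\Z\to M/bM$ is onto. It is also injective, since the nonzero multiples of $b$ are infinite. Thus $M/bM\cong\Z$. This is impossible, because the proper quotients of a principal ideal domain are Artinian.
\end{oss}

\begin{thebibliography}{99}

\bibitem{BW} T. Becker, V. Weispfenning, \emph{Gr\"obner Bases}, Graduate Texts in Mathematics 141, Springer, 1993.

\bibitem{BO} A. Berarducci, M. Otero, \emph{A recursive nonstandard model of normal open induction}, J. Symbolic Logic 61 (1996), 1228--1241.

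\bibitem{GTZ} P. Gianni, B. Trager, G. Zacharias, \emph{Gr\"obner bases and primary decomposition of polynomial ideals}, J. Symbolic Comput. 6 (1988), 149--167.

\bibitem{GS} P. Glivick\'y, J. \v Saroch, \emph{Quasi-Euclidean subrings of $\Q[x]$}, Comm. Algebra 41 (2013), 4267--4277.

\bibitem{JK} E. Je\v r\'abek, L. A. Ko\l odziejczyk, \emph{Real closures of models of weak arithmetic}, Arch. Math. Logic 52 (2013), 143--157.

\bibitem{Kap} I. Kaplansky, \emph{Maximal fields with valuations}, Duke Math. J. 9 (1942), 303--321.

\bibitem{MM} A. Macintyre, D. Marker, \emph{Primes and their residue rings in models of open induction}, Ann. Pure Appl. Logic 43 (1989), 57--77.

\bibitem{Mad} E. W. Madison, \emph{A note on computable real fields}, J. Symbolic Logic 35 (1970), 239--241.

\bibitem{Mat} H. Matsumura, \emph{Commutative Ring Theory}, Cambridge University Press, 1986.

\bibitem{McA} K. McAloon, \emph{On the complexity of models of arithmetic}, J. Symbolic Logic 47 (1982), 403--415.

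\bibitem{Moh} S. Mohsenipour, \emph{A recursive nonstandard model for open induction with GCD property and cofinal primes}, in: Logic in Tehran, Lecture Notes in Logic 26, Association for Symbolic Logic, 2006, 227--238.

\bibitem{Moniri} M. Moniri, \emph{Recursive models of open induction of prescribed finite transcendence degree $>1$ with cofinal twin primes}, C. R. Acad. Sci. Paris S\'er. I Math. 319 (1994), 903--908.

\bibitem{PS} G. Peruginelli, D. Spirito, \emph{Extending valuations to the field of rational functions using pseudo-monotone sequences}, arXiv preprint, 2019.

\bibitem{She} J. C. Shepherdson, \emph{A non-standard model for a free variable fragment of number theory}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 12 (1964), 79--86.

\bibitem{Smith} S. T. Smith, \emph{Building discretely ordered Bezout domains and GCD domains}, J. Algebra 159 (1993), 191--239.

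\bibitem{Ten} S. Tennenbaum, \emph{Non-archimedean models for arithmetic}, Notices Amer. Math. Soc. 6 (1959), 270.

\bibitem{Wilkie} A. J. Wilkie, \emph{Some results and problems on weak systems of arithmetic}, in: Logic Colloquium '77, North-Holland, 1978, 285--296.

\bibitem{Wilmers} G. Wilmers, \emph{Bounded existential induction}, J. Symbolic Logic 50 (1985), 72--90.

\end{thebibliography}

\end{document}
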